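\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{Isolated boundary singularities of the critical semilinear
equation under optimal boundary regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}$, $n\ge3$,
which vanish on the boundary except at the origin. All non-removable singularities
in $C^{1,\omega}$ domains are comparable to $d(x)|x|^{-n/2}$ if and only if
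$\omega$ is a Dini modulus. The corresponding estimate holds in every convex
domain. Without the Dini condition we find the largest possible growth, with the
optimal constant in the exponent.
\end{abstract}

\section{Introduction}

Let $n\ge3$, $a=\frac{n-2}{2}$ and $p=\frac{n+2}{n-2}$. Near a non-removable
interior singularity at $0$, a positive solution of $-\Delta u=n(n-2)u^p$ is
comparable to $|x|^{-a}$. This was proved by Caffarelli-Gidas-Spruck \cite{CGS};
see also Korevaar-Mazzeo-Pacard-Schoen \cite{KMPS}. Taliaferro-Zhang \cite{TZ}
showed that the estimate can be destroyed by a small continuous perturbation of the
coefficient of $u^p$.

For subcritical exponents, singularities on a Dirichlet boundary were described by
Bidaut-V\'eron-Vivier \cite{BV} and Bidaut-V\'eron-Ponce-V\'eron
\cite{BPV1,BPV2}, and singular solutions were constructed by del
Pino-Musso-Pacard \cite{dMP}. The critical exponent was left open in \cite{BPV1}.

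To state the problem, let $\psi:\R^{n-1}\to\R$ be $L$-Lipschitz with $\psi(0)=0$.
Put $\Omega=\{x_n>\psi(x')\}$, $Q_R=\Omega\cap B_R$, $\Gamma_R=\pa\Omega\cap B_R$
and $d(x)=\dist(x,\pa\Omega)$. We study positive solutions
$u\in C^2(Q_1)\cap C(\bar Q_1\setminus\{0\})$ of
\begin{equation}\label{main}
-\Delta u=n(n-2)u^p\quad\mbox{in }Q_1,\qquad u=0\quad\mbox{on }\Gamma_1\setminus\{0\}.
\end{equation}
The singularity is \emph{removable} if $u$ is bounded near $0$. In that case $u$
is continuous and of class $H^1$ near $0$, with $u(0)=0$. Otherwise we call $u$
\emph{singular}.

For $\psi\in C^2$, Xiong \cite[Theorem 1.2]{X} proved that
$u\le C(\gamma)d(x)|x|^{-n/2}$ in each region $d(x)\le\gamma|x|$ with $\gamma<1$,
and obtained asymptotic symmetry there. Assuming this bound for $\gamma=1$, he
proved the matching lower bound for singular solutions. Later Wang-Xiong \cite{WX}
constructed a global continuum of log-periodic solutions in the half-space. For the
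scalar-flat problem with a critical Neumann condition, the half-space solutions
have been classified by Jin-Liao-Xiong \cite{JLX} and Bogo \cite{Bo}.

Our first theorem removes the assumption made in \cite{X} and identifies the
boundary regularity under which the conclusion is true. A \emph{modulus} is a
continuous nondecreasing function $\omega$ with $\omega(0)=0$ and $\omega(r)/r$
nonincreasing. For any nondecreasing $\omega\ge0$ we write
\[
I(r)=\int_r^1\frac{\omega(s)}{s}\,ds .
\]
The Dini condition is $I(0)<\infty$. Let $\bar u(x)$ be the mean of
$u(|x'|\theta,x_n)$ over $\theta\in\Sp^{n-2}$.

\begin{thm}\label{thm1}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] Suppose that $I(0)<\infty$, $\psi\in C^{1,\omega}$ and
$\nabla\psi(0)=0$. For every singular solution $u$ of \eqref{main} there is $C$
such that
\begin{equation}\label{two}
C^{-1}d(x)|x|^{-n/2}\le u(x)\le C\,d(x)|x|^{-n/2}\quad\mbox{in }Q_{1/2}.
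\end{equation}
In each cone $x_n\ge\gamma|x|$, $\gamma>0$, we have $u=\bar u\,(1+o(1))$ as
$x\to0$. The error is $O(|x|^\alpha)$ if $\omega(r)=r^\alpha$ with $0<\alpha<1$.
\item[(ii)] If $I(0)=\infty$, there are $\psi\in C^{1,\omega}$ with
$\nabla\psi(0)=0$ and a solution $u$ of \eqref{main} such that
$\liminf_{r\to0}r^au(re_n)=0$ and $\limsup_{r\to0}r^au(re_n)=\infty$.
\end{itemize}
\end{thm}

This follows from two quantitative results, the first of which also allows corners.
The deviation of $\Omega$ from a cone is measured by
\[
\psi^\sharp(x')=\frac{x'\cdot\nabla\psi(x')-\psi(x')}{|x'|},
\qquad\mbox{so that}\quad
\psi^\sharp(s\theta)=s\,\pa_s\frac{\psi(s\theta)}{s}.
\]
Statements about $\nabla\psi$ and $\psi^\sharp$ are understood off a null set. We
call $\psi$ \emph{admissible} if
\[
\mbox{(A1)}\quad L\le\tfrac12\ \mbox{ or $\psi$ is convex},\qquad\qquad
\mbox{(A2)}\quad \psi^\sharp(x')\to0\ \mbox{ as }x'\to0 .
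\]
Every $C^1$ boundary is locally admissible. So is every convex one, because then
$0\le|x'|\psi^\sharp\le\psi(2x')-2\psi(x')=o(|x'|)$. Let $h$ be a positive
harmonic function in $\Omega$ vanishing on $\pa\Omega$, and put
$\varrho(x)=h(x)/h(|x|e_n)$. This function takes the place of $d(x)/|x|$.

We also need a dimensional constant. Let
\[
g(t)=(2\cosh t-2)^{-a}-(2\cosh t+2)^{-a}.
\]
For $t>0$ this is a series in $e^{-(n/2+2k)t}$, $k\ge0$, with positive
coefficients, so $g>0$, $g'<0$ and $g''>0$. Hence there is a unique $T>0$ with
$\sum_{k\ne0}g(kT)=2^{2-n}$. With $c_n=(n-2)|\Sp^{n-1}|$, set
\begin{gather*}
b(t)=2(n-2)\sum_{k\in\Z}\big(2\cosh(t-kT)\big)^{-n/2},\qquad
P_*=c_n\sum_{k\ge1}k\,|g'(kT)|,\\
\beta_n=\frac{|\Sp^{n-2}|}{4P_*T}\,\min_{c\in\R}\int_0^T|b(t)^2-c|\,dt .
\end{gather*}
The function $b$ is not constant, since its holomorphic extension blows up at
$i\pi/2$. Thus $\beta_n>0$.

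\begin{thm}\label{thm2}
Let $\psi$ be admissible, with $\psi^\sharp(x')\le\omega(|x'|)$ for $|x'|<1$, where
$\omega\ge0$ is nondecreasing. Let $u$ be a singular solution of \eqref{main}.
\begin{itemize}
\item[(i)] There are $\beta=\beta(n,L)$ and a constant $C$, depending on $u$, such
that
\begin{equation}\label{gen}
C^{-1}e^{-\beta I(|x|)}\le\frac{|x|^au(x)}{\varrho(x)}\le Ce^{\beta I(|x|)}
\quad\mbox{in }Q_{1/2}.
\end{equation}
\item[(ii)] If $\psi$ is convex, then \eqref{gen} holds with $\beta=0$.
\item[(iii)] If $\nabla\psi(x')\to0$ as $x'\to0$ and
$|\psi^\sharp(x')|\le\omega(|x'|)$, then \eqref{gen} holds for every
$\beta>\beta_n$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
For $0<\beta<\beta_n$ there are $\omega_0,C_0>0$ with the following property. Let
$\omega\ge0$ be continuous and nondecreasing, with $\omega(0)<\omega_0$. Then there
is a radial $\psi$ with $L\le\frac12$, supported in the unit ball and smooth away
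from $0$, satisfying
\[
|\psi^\sharp|\le\omega(|x'|),\qquad
|\nabla\psi|+|x'||\nabla^2\psi|\le C_0\,\omega(|x'|),
\]
and there are a positive solution $u$ of \eqref{main}, a constant $C$ and radii
$r_j,s_j\to0$ such that
\[
r_j^a\,u(r_je_n)\ge C^{-1}e^{\beta I(r_j)},\qquad
s_j^a\,u(s_je_n)\le Ce^{-\beta I(s_j)} .
\]
\end{thm}

Thus for every non-Dini modulus the threshold $\beta_n$ is optimal in both
inequalities of \eqref{gen}. Taking $\omega$ constant, we see that even the power
$|x|^{-a}$ is wrong in some Lipschitz domains of arbitrarily small Lipschitz
constant. Factors $e^{CI(r)}$ are familiar from linear boundary estimates; see for
instance \cite{TL}. Here the cause is different. The solution is a chain of
bubbles, and ripples of the boundary in phase with the chain drive its Pohozaev
integral to zero.

We do not classify the solutions in the half-space, and we do not prove that a
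local solution is asymptotic to a single one of them. We also do not know whether
(A1) can be dropped.

Section \ref{s2} collects known results. In Section \ref{s3} we bound solutions
near the boundary by moving spheres (Li-Zhu \cite{LZhu}), following an idea of de
Figueiredo-Lions-Nussbaum \cite{dFLN}. In Section \ref{s4} we prove Theorem
\ref{thm2}(i), (ii). As in \cite{KMPS,X} the main tool is the Pohozaev integral,
which we combine with the translation identity of Esteban-Lions \cite{EL}. Section
\ref{s5} gives the constant $\beta_n$, by solving balancing conditions of the kind
found by Bahri-Li-Rey \cite{BLR}. To our knowledge, concentration of periodic
solutions at a distinguished period already appears in \cite{WX}, and we claim no
novelty for the periodic chain itself. Theorem \ref{thm3} is proved in Section
\ref{s6} by a reduction of Lyapunov-Schmidt type, and Theorem \ref{thm1} in
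Section \ref{s7}.

\section{Preliminaries}\label{s2}

We write $u_r(x)=r^au(rx)$ and extend solutions by zero outside their domains. The
notation $A\asymp B$ means $C^{-1}B\le A\le CB$. The first lemma is due to Schoen;
see Li-Zhang \cite{LZ} for a proof.

\begin{lem}\label{schoen}
If $u>0$ and $-\Delta u=n(n-2)u^p$ in $B_{3R}$, then
\[
\sup_{B_R}u\cdot\inf_{B_{2R}}u\le C(n)R^{2-n},\qquad
\int_{B_R}\big(|\nabla u|^2+u^{p+1}\big)\le C(n).
\]
\end{lem}

The second is the boundary Harnack inequality; see \cite{CFMS}, and \cite{CFZ} for
potentials.

\begin{lem}\label{bhp}
Let $z\in\pa\Omega$. Let $w>0$ solve $-\Delta w=Vw$ in $\Omega\cap B_r(z)$ with
$0\le V\le Kr^{-2}$, and vanish continuously on $\pa\Omega\cap B_r(z)$. Then
$\sup w/h\le C\inf w/h$ on $\Omega\cap B_{r/C}(z)$, where $C=C(n,L,K)$.
\end{lem}

By the Carleson and Harnack inequalities, $\varrho\le C$ in $\Omega$, and
$\varrho\ge c(\gamma)>0$ where $d(x)\ge\gamma|x|$.

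Suppose that $-\Delta w=\lambda w^p$, with a constant $\lambda\ge0$, and that
$w\ge0$ vanishes continuously on an open piece of $\pa\Omega$. Locally $w$ is a
$C^1$ Newtonian potential plus a harmonic function with Lipschitz boundary values.
By \cite{JK,Ve}, the nontangential maximal function of $\nabla w$ is in
$L^2_{loc}$, and $\nabla w$ has nontangential limit $w_\nu\nu$ almost everywhere,
where $\nu$ is the outer normal. So Green's formula holds. The tensor
\[
E[w]=\nabla w\otimes\nabla w-\Big(\frac12|\nabla w|^2-\frac{\lambda}{p+1}w^{p+1}\Big)\mathrm{Id}
\]
is divergence free, and for smooth vector fields $X$ compactly supported where
these assumptions hold we have Rellich's identity
\begin{equation}\label{rellich}
\int_\Omega E[w]:\nabla X=\frac12\int_{\pa\Omega}w_\nu^2\,X\cdot\nu\,dS .
\end{equation}
If $w>0$, then $w_\nu$ cannot vanish on an open piece of the boundary, since the
zero extension of $w$ would be superharmonic across it.

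The field $E[w]x+aw\nabla w$ is also divergence free. Therefore the Pohozaev
integral
\[
P(w,r)=-\int_{\Omega\cap\pa B_r}\big(E[w]x+aw\nabla w\big)\cdot\frac xr\,dS
\]
has a continuous representative, and
\begin{equation}\label{poh}
P(w,R)-P(w,r)=\frac12\int_{\Gamma_R\setminus\Gamma_r}w_\nu^2\,x\cdot\nu\,dS,
\qquad x\cdot\nu\,dS=|x'|\psi^\sharp\,dx' .
\end{equation}

Now let $\Omega=\cC$ be a cone and $D=\cC\cap\Sp^{n-1}$. Let $\varphi_l$ be
orthonormal Dirichlet eigenfunctions of $-\Delta_{\Sp^{n-1}}+a^2$ in $D$, with
eigenvalues $\mu_l^2$, where $a<\mu_1<\mu_2\le\cdots$ and $\varphi_1>0$. Put
$h_\pm=|x|^{-a\pm\mu_1}\varphi_1$. Let $G$ be the Green function of $\cC$ with
singularity $|x-y|^{2-n}$. If $x=e^{-t}\theta$, $y=e^{-s}\theta'$ and $K_D$ is the
Dirichlet heat kernel of $D$, then
\begin{equation}\label{green}
\frac{(|x||y|)^aG(x,y)}{c_n}
=\sum_l\frac{e^{-\mu_l|t-s|}}{2\mu_l}\varphi_l(\theta)\varphi_l(\theta')
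=\int_0^\infty\frac{e^{-\frac{(t-s)^2}{4\sigma}-a^2\sigma}}{\sqrt{4\pi\sigma}}
K_D(\sigma,\theta,\theta')\,d\sigma .
\end{equation}

\begin{lem}\label{bocher}
Let $S=\{x_j\}\subset\cC$ be finite in each annulus. Let $v>0$ be harmonic in
$\cC\setminus S$ and vanish continuously on $\pa\cC\setminus\{0\}$. Then
\begin{equation}\label{rep}
v=A_+h_++A_-h_-+\sum_j\Lambda_j|x_j|^aG(\cdot,x_j),\qquad A_\pm,\Lambda_j\ge0 .
\end{equation}
Assign to these terms the levels $-\infty$, $+\infty$ and $t_j=-\ln|x_j|$. If $t$
is not a level and there are nonzero terms on both sides of $t$, then
$P(v,e^{-t})>0$. If $\cC=\R^n_+$, $A_\pm=0$ and $x_j=e^{-t_j}e_n$, then
\begin{equation}\label{Pchain}
P(v,e^{-t})=c_n\sum_{t_i<t<t_j}\Lambda_i\Lambda_j|g'(t_j-t_i)| .
\end{equation}
\end{lem}

\begin{proof}
By the theorems of B\^ocher and Riesz, $v$ is a sum of Green functions plus a
harmonic function $w$ with $0\le w\le v$. By Lemma \ref{bhp}, $w$ is at most a
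constant times its $\varphi_1$-component, which is $A_+h_++A_-h_-$. A nonzero
higher component would grow faster at one end. This gives \eqref{rep}.

Write $|x|^av=V_1+V_2$, where $V_1$ collects the levels below $t$ and $V_2$ those
above. Near $t$ we have $V_1=\sum\alpha_le^{-\mu_lt}\varphi_l$ and
$V_2=\sum\alpha_l'e^{\mu_lt}\varphi_l$. With $V=V_1+V_2$,
\[
P(v,e^{-t})=\frac12\int_D\big(|\nabla_\theta V|^2+a^2V^2-V_t^2\big)
=2\sum_l\mu_l^2\alpha_l\alpha_l'=-2\int_D\pa_tV_1\,\pa_tV_2 .
\]
The integral in \eqref{green} shows that $\pa_tV_1<0<\pa_tV_2$. The series in
\eqref{green} gives \eqref{Pchain}, because $(|x||y|)^aG(x,y)=g(t-s)$ on the axis
of $\R^n_+$.
\end{proof}

\section{An upper bound near the boundary}\label{s3}

In this section only (A1) is assumed, and constants depend only on $n$ and $L$.

\begin{prop}\label{bdry}
There is $\delta_0\in(0,1)$ with the following property. If $z\in\pa\Omega$, and
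$u>0$ solves $-\Delta u=n(n-2)u^p$ in $\Omega\cap B_r(z)$ and vanishes continuously
on $\pa\Omega\cap B_r(z)$, then $u\le\delta_0^{-1}r^{-a}$ in
$\Omega\cap B_{\delta_0r}(z)$.
\end{prop}

\begin{proof}
We may take $z=0$ and $r=1$. If the statement fails, there are domains $\Omega_k$,
solutions $u_k$ and points $x_k\to0$ with $u_k(x_k)\to\infty$. We may assume that
$\psi_k$ converges locally uniformly, and we call the limiting domain
$\Omega_\infty$.

We claim that, along a subsequence, there are a unit vector $e$ and numbers
$0<\rho<\lambda<\frac1{10}$ such that, with $y=-\rho e$,
\begin{itemize}
\item[(a)] $B_{\lambda/2}(y)\cap\Omega_k=\emptyset$, and $se\in\Omega_\infty$ for
small $s>0$;
\item[(b)] if a ray from $y$ contains $x\in\bar\Omega_k\cap\bar B_\lambda(y)$, then
its part beyond $x$ inside $\bar B_{2\lambda}(y)$ lies in $\Omega_k$.
\end{itemize}
If $L\le\frac12$, take $e=e_n$ and $\rho=\frac1{20}$. A ray as in (b) makes an
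angle $\vartheta$ with $e_n$ such that
$\cos\vartheta+\frac12\sin\vartheta\ge\rho/\lambda$. For $\lambda=\rho$ this means
$\cot\vartheta\ge\frac34$. So $\cot\vartheta>\frac12$ if $\lambda$ is close to
$\rho$, and then $x_n-\psi_k(x')$ increases strictly along the ray. Also
$\dist(y,\Omega_k)\ge2\rho/\sqrt5$.

If the $\Omega_k$ are convex, let $K$ be the open tangent cone of $\Omega_\infty$
at $0$, and $K^*=\{e:e\cdot x\ge0\mbox{ on }K\}$. These cones intersect. Otherwise
some $w\ne0$ would be nonnegative on $K$ and nonpositive on $K^*$, whence
$w\in K^*$ and $|w|^2\le0$. Take a unit vector $e\in K\cap K^*$ and a small $\rho$
with $3\rho e\in\Omega_\infty$. If $\lambda$ is close to $\rho$ and $k$ is large,
then $\bar\Omega_k\cap\bar B_\lambda(y)$ lies in an arbitrarily small neighborhood
of $0$. The rays in (b) then meet a fixed ball about $3\rho e$ contained in
$\Omega_k$, and convexity gives (b). The claim is proved.

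For $\mu\le\lambda$ let $\Sigma_\mu=\Omega_k\cap B_\mu(y)$ and
\[
w_\mu(x)=\Big(\frac{\mu}{|x-y|}\Big)^{n-2}
u_k\Big(y+\frac{\mu^2(x-y)}{|x-y|^2}\Big)-u_k(x).
\]
By (a) and (b), $w_\mu$ solves in $\Sigma_\mu$ a linear equation whose potential is
bounded independently of $\mu$. It vanishes on $\pa B_\mu(y)$ and is positive on
the rest of $\pa\Sigma_\mu$, and every component of $\Sigma_\mu$ has boundary
points of the second kind. The maximum principle for domains of small volume
\cite{BN} gives $w_\mu\ge0$ while $|\Sigma_\mu|$ is small. If $w_\mu\ge0$, then
$w_\mu>0$ in $\Sigma_\mu$, and the same principle, applied outside a large compact
subset of $\Sigma_\mu$, allows us to increase $\mu$. Hence $w_\mu\ge0$ for all
$\mu\le\lambda$. This says that $|x-y|^au_k$ is nondecreasing along the rays from
$y$ in $\Sigma_\lambda$.

It follows that $u_k$ is locally uniformly bounded in
$\Omega_\infty\cap B_\lambda(y)$. Indeed, otherwise the usual rescaling about
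points of almost maximal height gives a positive entire solution which is monotone
in one direction, contrary to the classification in \cite{CGS}. For a fixed small
$s>0$, the ray from $y$ through $x_k$ goes on to pass through a point tending to
$se$. So $u_k(x_k)$ is bounded, a contradiction.
\end{proof}

Let $N=\{x\in\Omega:x_n-\psi(x')<\delta_0|x'|/4\}$ and
\[
m(r)=m(u,r)=r^a\,u\big(re_1,\ \psi(re_1)+\delta_0r/8\big).
\]

\begin{cor}\label{cor}
Let $u$ be a positive solution of \eqref{main}. For $r,|x|\le r_0(n,L)$ we have
$m(r)\le C$, $m(s)\asymp m(r)$ for $r/2\le s\le r$, and
\begin{gather}
C^{-1}m(|x|)\le\frac{|x|^au(x)}{\varrho(x)}\le\frac{C}{m(|x|)}\quad\mbox{in }\Omega,
\qquad
\frac{|x|^au(x)}{\varrho(x)}\le Cm(|x|)\quad\mbox{in }N,\label{mm}\\
\int_{\Gamma_r\setminus\Gamma_{r/2}}u_\nu^2\,dS\le C\,m(r)^2/r .\label{nu}
\end{gather}
If $\psi$ is convex, then $|u_\nu(x)|\le Cm(|x|)|x|^{-n/2}$.
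\end{cor}

\begin{proof}
Proposition \ref{bdry} gives $u\le C|z|^{-a}$ in $B_{\delta_0|z|/2}(z)$ for
$z\in\Gamma_{1/2}\setminus\{0\}$. So $u^{p-1}\le C|x|^{-2}$ in these balls. Since
annuli in $\R^{n-1}$ are connected, Lemma \ref{bhp} and the Harnack inequality give
the statements on $m$, and $|x|^au\asymp m(|x|)\varrho$ in $N$.

Outside $N$ we have $d(x)\asymp|x|$. The lower bound spreads there along chains of
balls because $u$ is superharmonic. Lemma \ref{schoen} then gives the upper bound.
For \eqref{nu}, use \eqref{rellich} with $X=\zeta e_n$, where the cut-off $\zeta$
vanishes on $\Omega\setminus N$, together with Caccioppoli's inequality. The last
statement follows from a barrier on a supporting half-space.
\end{proof}

By \eqref{mm}, both inequalities in \eqref{gen} follow near $0$ from a lower bound
for $m$. Away from $0$ they follow from Lemma \ref{bhp}.

\section{Removability and a lower bound}\label{s4}

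A \emph{blow-up sequence} consists of functions $\psi_k$ satisfying (A1) with the
same $L$, such that $\psi_k^\sharp\to0$ uniformly on bounded sets, and of positive
solutions $u_k$ of \eqref{main} in $\Omega_k\cap B_{R_k}$, where $R_k\to\infty$. If
$\psi$ is admissible and $r_k\to0$, then $u_{r_k}$ is such a sequence.

\begin{lem}\label{limit}
Let $u_k$ be a blow-up sequence, $m_k=m(u_k,1)$ and $v_k=u_k/m_k$. Along a
subsequence, $\Omega_k$ converges to a cone $\cC$, $m_k\to m_\infty$, and the
following hold.
\begin{itemize}
\item[(a)] There is $S=\{x_j\}\subset\cC\setminus N$, finite in each annulus, such
that $v_k\to v$ locally uniformly and in $H^1_{loc}$ in
$\R^n\setminus(S\cup\{0\})$. In $\cC\setminus S$ we have $v>0$ and
$-\Delta v=n(n-2)m_\infty^{p-1}v^p$.
\item[(b)] If $S\ne\emptyset$, then $m_\infty=0$, and near $x_j$
\begin{equation}\label{bal}
v(x)=\Lambda_j|x_j|^a|x-x_j|^{2-n}+O(|x-x_j|^2),\qquad
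\Lambda_j\ge c(n,L)\,m(v,|x_j|).
\end{equation}
\item[(c)] $P(u_k,r)/m_k^2$ tends to a number $P(v)$ independent of $r$, equal to
$P(v,r)$ when $\pa B_r\cap S=\emptyset$. Moreover
\begin{equation}\label{Pup}
|P(v)|\le C(n,L)\,m(v,s)^2\quad\mbox{for all }s>0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
A limit of $\psi_k$ has $\psi^\sharp=0$, so it is homogeneous of degree one. By
Corollary \ref{cor}, the energy bound of Lemma \ref{schoen} and $\va$-regularity,
we may assume that $u_k$ blows up at the points of a set $S$ as in (a) and is
locally bounded elsewhere. The Harnack inequality and the boundary H\"older
estimate give locally uniform convergence of $v_k$. Testing the equation with
$\zeta v_k$ gives convergence of $\int\zeta|\nabla v_k|^2$ to
$\int\zeta|\nabla v|^2$. This proves (a).

Let $x_j\in S$, and let $M_k\to\infty$ be the maximum of $u_k$ on a small closed
ball $B$ about $x_j$. By \eqref{mm}, $|x_j|^aM_k\,m(u_k,|x_j|)\le C$, so
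$m_\infty=0$. Thus $v=\Lambda_j|x_j|^a|x-x_j|^{2-n}+\phi$ in $B$, with $\phi$
harmonic. By gradient estimates $u_k\ge M_k/2$ on a ball of radius $cM_k^{-1/a}$.
Hence
\[
-\int_{\pa B}\pa_\nu u_k=n(n-2)\int_Bu_k^p\ge c/M_k\ge c|x_j|^am(u_k,|x_j|),
\]
which gives the bound for $\Lambda_j$. The fluxes through $\pa B$ of $E[v_k]e_i$
and of $E[v_k](x-x_j)+av_k\nabla v_k$ vanish. Their limits are nonzero multiples of
$\Lambda_j\pa_i\phi(x_j)$ and $\Lambda_j\phi(x_j)$. This proves (b).

By (a), $P(v_k,\cdot)\to P(v,\cdot)$ in $L^1$ on compact intervals of radii that
avoid $S$. By \eqref{poh} and \eqref{nu}, the oscillation of $P(v_k,\cdot)$ on any
compact interval tends to $0$. This gives the convergence in (c). If $|P(v)|$ were
unbounded over all limits $v$, a diagonal blow-up sequence would contradict that
convergence. Finally $v_s/m(v,s)$ is again a limit, and \eqref{Pup} follows.
\end{proof}

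\begin{lem}\label{pos}
If $m_\infty=0$ and $v$ is not a multiple of $h_+$ or $h_-$, then $P(v)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{bocher} we need only exclude the case where all nonzero terms of
\eqref{rep} have the same finite level. Then $v$ is a finite sum of Green
functions. By \eqref{bal}, $E[v]e_n$ has no flux at the poles. So \eqref{rellich},
with $X=e_n$ cut off near the poles and near infinity, gives
$\int_{\pa\cC}v_\nu^2\nu_n\,dS=0$. Since $\nu_n<0$, we get $v_\nu\equiv0$, which is
impossible.
\end{proof}

\begin{lem}\label{remov}
Let $\psi$ be admissible and let $u$ be a positive solution of \eqref{main}.
Suppose that, for some $K$,
\begin{equation}\label{decay}
m(sr)\le Ks^am(r)\quad\mbox{for }0<s\le1\mbox{ and all small }r .
\end{equation}
Then the singularity is removable. If $\Omega$ is a cone, no positive solution in
all of $\Omega$ satisfies \eqref{decay}.
\end{lem}

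\begin{proof}
We have $m(r)\le Cr^a$. So every limit $v$ of a sequence $u_{r_k}$, $r_k\to0$, has
$m_\infty=0$, and also $m(v,s)\le Ks^a$. By \eqref{Pup}, $P(v)=0$. Lemma \ref{pos}
and \eqref{bal} give $S=\emptyset$. As the sequence was arbitrary,
$|x|^au(x)\le Cm(|x|)\le C|x|^a$ near $0$.

If $u$ is defined in a whole cone, we may now apply \eqref{rellich} with
$X=\zeta(x/R)e_n$, where $\zeta\ge0$ equals $1$ on $B_1$ and is supported in $B_2$.
By Lemma \ref{schoen} and Corollary \ref{cor},
\[
\int_{\Gamma_R}u_\nu^2\,dS\le\frac CR\int_{Q_{2R}\setminus Q_R}
\big(|\nabla u|^2+u^{p+1}\big)\le\frac CR .
\]
Hence $u_\nu\equiv0$, which is impossible.
\end{proof}

\begin{prop}\label{key}
There is $\eta=\eta(n,L)>0$ with the following property. If $\psi$ is admissible
and $u$ is singular, then for all sufficiently small $r$
\[
m(r)\le\eta\quad\Longrightarrow\quad
\eta\,m(r)^2\le P(u,r)\le\eta^{-1}m(r)^2 .
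\]
\end{prop}

\begin{proof}
The upper bound follows from Lemma \ref{limit}(c). If the lower bound fails, then
for each $k$ there is a singular solution $u^k$, in an admissible domain, with
$m\le1/k$ and $P\le m^2/k$ at arbitrarily small radii. Consider the continuous
function
\[
\theta_k(r)=m(u^k,r/2)/m(u^k,r),
\]
and define $\theta_v$ in the same way for a limit $v$. By Lemma \ref{remov},
$\theta_k>2^{-a}$ at arbitrarily small radii. Since $m$ is bounded,
$\theta_k<2^a$ at arbitrarily small radii.

Choose $\rho_k$ with $\theta_k(\rho_k)>2^{-a}$, so small that rescaling $u^k$ by
any radii not exceeding $\rho_k$ gives a blow-up sequence. Choose $r_k\le\rho_k$ at
which $m\le1/k$ and $P\le m^2/k$. By Lemma \ref{pos}, the limit of $u^k_{r_k}$ is a
multiple of $h_\pm$. So $\theta_k(sr_k)\to2^{\mp\mu_1}$ locally uniformly in
$s>0$. Recall that $\mu_1>a$.

In the case of $h_+$, let $s_k$ be the smallest radius in $[r_k,\rho_k]$ with
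$\theta_k=2^{-a}$. In the case of $h_-$, let $s_k$ be the largest radius in
$(0,r_k]$ with $\theta_k=2^a$. A limit $v$ of $u^k_{s_k}$ satisfies, respectively,
\[
\theta_v\le\theta_v(1)=2^{-a}\ \mbox{ on }(0,1],\qquad\mbox{or}\qquad
\theta_v\ge\theta_v(1)=2^{a}\ \mbox{ on }[1,\infty).
\]
In both cases $\inf m(v,\cdot)=0$, so $P(v)=0$. The value of $\theta_v(1)$ shows
that $v$ is not a multiple of $h_\pm$. By Lemma \ref{pos}, $m_\infty>0$ for this
limit. Thus $m_\infty v$ is a positive solution in a whole cone. In the first case
it satisfies \eqref{decay}, and in the second case its Kelvin transform does. This
contradicts Lemma \ref{remov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i), (ii)]
Let $r_j=2^{-j}$, $m_j=m(r_j)$ and $P_j=P(u,r_j)$. By \eqref{poh} and \eqref{nu},
\begin{equation}\label{step}
P_j-P_{j+1}\le C\omega_jm_j^2,\qquad
\omega_j=\sup_{|x'|\le r_j}(\psi^\sharp)_+\le\omega(r_j),
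\end{equation}
and $\omega_j\to0$ by (A2). By Proposition \ref{key} there is $j_0$ such that
$P_{j+1}\ge e^{-C\omega_j}P_j$ whenever $j\ge j_0$ and $m_j\le\eta$. Here
$C=C(n,L)$.

Given such a $j$, let $i\ge j_0$ be the least index with $m_i,\dots,m_j\le\eta$.
Either $i=j_0$, or $m_i\ge m_{i-1}/C\ge\eta/C$. Therefore
\[
m_j^2\ge\eta P_j\ge\eta^2m_i^2\exp\Big(-C\sum_{l=i}^{j-1}\omega_l\Big)
\ge c\,e^{-CI(r_j)},
\]
where $c>0$ depends on $u$. The resulting bound is trivial if $m_j>\eta$. Together
with \eqref{mm} this proves (i).

If $\psi$ is convex, the last statement of Corollary \ref{cor} gives the first
inequality of \eqref{step} with
$\omega_j=\int_{\Gamma_{r_j}\setminus\Gamma_{r_{j+1}}}|x|^{-n}x\cdot\nu\,dS\ge0$.
Now
\[
\sum_j\omega_j\le\int_{\Sp^{n-2}}\int_0^1\pa_s\frac{\psi(s\theta)}{s}\,ds\,d\theta
\le2L|\Sp^{n-2}| ,
\]
and the same argument proves (ii).
\end{proof}

\section{The optimal exponent}\label{s5}

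With $G$ the Green function of $\R^n_+$, let
\[
v_*=\sum_{k\in\Z}e^{-akT}G(\cdot,e^{-kT}e_n).
\]
Then $P(v_*)=P_*$ by \eqref{Pchain}, and $\pa_nv_*(x',0)=|x'|^{-n/2}b(-\ln|x'|)$.

\begin{lem}\label{rigid}
Let $\psi$ and $u$ be as in Theorem \ref{thm2}(iii). If $r_k\to0$ and
$m(r_k)\to0$, then every limit $v$ of $u_{r_k}$ is a multiple of $(v_*)_s$ for some
$s>0$.
\end{lem}

\begin{proof}
\emph{Step 1. The poles lie on the axis.} Here $\cC=\R^n_+$. By Proposition
\ref{key}, $m(v,s)^2\asymp P(v)$ for all $s$, so $m(v,\cdot)\asymp1$. In
\eqref{rep} we therefore have $A_\pm=0$ and $\Lambda_j\le C$, while \eqref{bal}
gives $\Lambda_j\ge c$. Let $d_H$ be the hyperbolic distance in $\R^n_+$. Then
$(x_ny_n)^aG(x,y)=g(d_H(x,y))$. The poles lie outside $N$, hence within bounded
hyperbolic distance of the axis, and $w_j=\Lambda_j(|x_j|/x_{j,n})^a\asymp1$.
Condition \eqref{bal} reads
\begin{equation}\label{hyp}
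\sum_{j\ne i}w_j\,g(d_H(x_i,x_j))=2^{2-n}w_i,\qquad
\sum_{j\ne i}w_j\,\nabla_x\,g(d_H(x,x_j))\big|_{x=x_i}=0 .
\end{equation}
By the first equation the poles are uniformly separated, and there is more than
one. The series converge geometrically, so \eqref{hyp} passes to limits of dilates
of the configuration.

Let $\rho$ be the supremum of the distances of the poles from the axis. After
taking such a limit, we may assume that it is attained at $x_i$. If $\rho>0$, the
tube of radius $\rho$ about the axis is strictly convex. All terms of the second
sum then point strictly into the tube, which is absurd. So $\rho=0$.

\emph{Step 2. The poles are evenly spaced.} Since $m(v,\cdot)\asymp1$, we can write
$x_j=e^{-t_j}e_n$, $j\in\Z$, with $t_{j+1}-t_j\asymp1$. Multiply $v$ by a constant
so that $P(v)=P_*$. Put $\tau_l=t_{l+1}-t_l-T$. For $i\ne j$ put
$s_{ij}=|t_j-t_i|$, $s^*_{ij}=|j-i|T$ and
\[
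f_{ij}=(1-\Lambda_i^2)\Big(\frac{\Lambda_j}{\Lambda_i}g(s_{ij})-g(s_{ij}^*)\Big),
\qquad
k_{ij}=2\big(\Lambda_i\Lambda_jg'(s_{ij})-g'(s_{ij}^*)\big).
\]
Both are $O(e^{-c|i-j|})$. By \eqref{hyp}, the definition of $T$, and
\eqref{Pchain},
\begin{equation}\label{sums}
\sum_{j\ne i}f_{ij}=0\ \mbox{ for each }i,\qquad
\sum_{i\le l<j}k_{ij}=0\ \mbox{ for each }l .
\end{equation}
For $i<j$ let $e_{ij}=f_{ij}+f_{ji}+k_{ij}\sum_{i\le l<j}\tau_l$. Writing
$s=s_{ij}$ and $s^*=s_{ij}^*$, we have the identity
\begin{align*}
e_{ij}={}&(\Lambda_i-\Lambda_j)^2\Big(\frac{g(s)}{\Lambda_i\Lambda_j}+g(s^*)\Big)
+2\big[g(s)-g(s^*)-g'(s^*)(s-s^*)\big]\\
&+2\Lambda_i\Lambda_j\big[g(s^*)-g(s)-g'(s)(s^*-s)\big].
\end{align*}
All three terms are nonnegative, since $g''>0$. For $J=\{-M,\dots,M\}$,
\eqref{sums} gives
\[
\sum_{i<j,\ i,j\in J}e_{ij}=-\sum_{i\in J,\ j\notin J}f_{ij}
-\sum_{l=-M}^{M-1}\tau_l\sum_{i\le l<j,\ \{i,j\}\not\subset J}k_{ij}.
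\]
The right side is bounded in $M$. Hence $\sum_le_{l,l+1}<\infty$, so $\tau_l\to0$
and $\Lambda_{l+1}/\Lambda_l\to1$ as $|l|\to\infty$. By dominated convergence the
right side then tends to $0$ as $M\to\infty$. Thus all $e_{ij}$ vanish, which means
that $\tau_l=0$ and $\Lambda_l$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
In the situation of Lemma \ref{rigid}, regard the normal derivatives $(v_k)_\nu$ as
functions of $x'$. They are bounded in $L^2_{loc}(\R^{n-1}\setminus\{0\})$ by
\eqref{nu}. They converge weakly to $v_\nu$ by Green's formula, since
$dS/dx'\to1$. By \eqref{rellich} with $X=\zeta e_n$, the integrals
$\int\zeta(v_k)_\nu^2\,dx'$ converge to $\int\zeta v_\nu^2\,dx'$. So the
convergence is strong in $L^2_{loc}$.

Now let $r_j=e^{-jT}$, $P_j=P(u,r_j)$ and $\va>0$. By this strong convergence,
Lemma \ref{rigid} and \eqref{poh}, there is $\eta'\in(0,\eta)$ with the following
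property. If $j$ is large and $m(r_j)\le\eta'$, then for some $\sigma_j\in\R$
\[
\ln\frac{P_j}{P_{j+1}}\le\frac1{2P_*}\int_{jT}^{(j+1)T}\!\int_{\Sp^{n-2}}
b(t-\sigma_j)^2\,\psi^\sharp(e^{-t}\theta)\,d\theta\,dt+\va T\omega(r_j).
\]
In passing to the logarithm we used that $1-P_{j+1}/P_j$ is both $O(\omega(r_j))$
and $o(1)$. Let $c$ be a minimizer in the definition of $\beta_n$, and write
$b^2=(b^2-c)+c$. With $q(r)=r^{-1}\int_{\Sp^{n-2}}\psi(r\theta)\,d\theta$, we get
\[
\ln\frac{P_j}{P_{j+1}}\le(2\beta_n+\va)T\omega(r_j)
+\frac{c}{2P_*}\big(q(r_j)-q(r_{j+1})\big).
\]
The last term telescopes, $q$ is bounded, and $T\sum_{l=1}^j\omega(r_l)\le I(r_j)$.
Summing as in the proof of (i), with threshold $\eta'$, we obtain
$m(r)^2\ge C^{-1}e^{-(2\beta_n+\va)I(r)}$. Now apply \eqref{mm}.
\end{proof}

\section{Solutions of maximal growth}\label{s6}

In this section all functions are invariant under $O(n-1)$, acting on the first
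$n-1$ variables. Let $\langle y\rangle=(1+|y|^2)^{1/2}$,
$W=\langle y\rangle^{2-n}$ and $F(w)=n(n-2)w_+^p$, so that $-\Delta W=F(W)$. Put
$V=F'(W)$ and $\|q\|_*=\|\langle y\rangle^{5/2}q\|_{L^\infty}$.

\begin{lem}\label{inner}
There is a linear map $q\mapsto(\xi,\ell)$, with $\ell(y)=\ell^0+\ell^1y_n$, such
that
\[
-\Delta\xi=V(\xi+\ell)+q\quad\mbox{in }\R^n,\qquad
\|\langle y\rangle^{1/2}\xi\|_{L^\infty}+\|\Delta\xi\|_*+|\ell^0|+|\ell^1|\le C\|q\|_* .
\]
If a $\|\cdot\|_*$-bounded sequence $q$ converges weak-$*$, then $\xi$ and $\ell$
converge locally uniformly to the image of the limit.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the space of continuous $\xi$ with $\langle y\rangle^{1/2}\xi$
bounded. Then $\|(-\Delta)^{-1}q\|_{\mathcal X}\le C\|q\|_*$, and
$K\xi=(-\Delta)^{-1}(V\xi)$ is compact on $\mathcal X$. By iteration, elements of
$\ker(1-K)$ decay like $|y|^{2-n}$. By the nondegeneracy of $W$ \cite{BE}, this
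kernel is spanned by $Z_0=aW+y\cdot\nabla W$ and $Z_1=\pa_nW$. So the range of
$1-K$ is the annihilator of $VZ_0$ and $VZ_1$, and our equation is solvable exactly
when $\int(V\ell+q)Z_i=0$ for $i=0,1$.

These conditions determine $\ell$, because $\int VZ_0=-ac_n$,
$\int Vy_nZ_1=-c_n$, and the mixed integrals vanish. We fix $\xi$ by
$\int V\xi Z_i=0$. The continuity statement follows from the bounds, interior
estimates and uniqueness.
\end{proof}

Given $\Lambda_0>0$ and sequences $\kappa,\tau\in[-\va,\va]^{\Z}$, define
\begin{equation}\label{param}
t_0=0,\quad t_{j+1}=t_j+T+\tau_j,\quad r_j=e^{-t_j},\quad
\Lambda_{j+1}=e^{\kappa_j}\Lambda_j ,
\end{equation}
and
\[
\mathcal B_j(\kappa,\tau)=\Big(\sum_{i\ne j}\frac{\Lambda_i}{\Lambda_j}g(t_i-t_j)-2^{2-n},\ \
\sum_{i\ne j}\frac{\Lambda_i}{\Lambda_j}g'(t_i-t_j)\Big).
\]

\begin{lem}\label{lattice}
For small $\va$ we have $\mathcal B(\kappa,\tau)=\mathcal A(\kappa,\tau)+O(\va^2)$
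in $\ell^\infty(\Z;\R^2)$. Here $\mathcal A$ is invertible, and both $\mathcal A$
and $\mathcal A^{-1}$ are convolutions with summable matrix kernels.
\end{lem}

\begin{proof}
We have $\mathcal B(0,0)=0$. The expansion follows from Taylor's formula and the
exponential decay of $g$ and its derivatives. The symbol of the derivative
$\mathcal A$ is
\[
\frac1{e^{\mathrm i\vartheta}-1}
\begin{pmatrix}-a_0&\mathrm ia_1\\ \mathrm ia_1&-a_2\end{pmatrix},
\]
where
\[
a_0=\sum_{k\ne0}g(kT)(1-\cos k\vartheta),\quad
a_1=\sum_{k\ne0}g'(kT)\sin k\vartheta,\quad
a_2=\sum_{k\ne0}g''(kT)(1-\cos k\vartheta).
\]
Its determinant is $(a_0a_2+a_1^2)/(e^{\mathrm i\vartheta}-1)^2$. This is nonzero
for $0<|\vartheta|\le\pi$, and it tends to $-a_1'(0)^2\ne0$ as $\vartheta\to0$.
Wiener's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1. The domain and the ansatz.} Fix $\beta'\in(\beta,\beta_n)$. By
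duality, $\min_c\int_0^T|b^2-c|$ is the maximum of $\int_0^Tb^2f$ over all $f$ with
$|f|\le1$ and $\int_0^Tf=0$. So there is $\chi\in C_c^\infty(0,T)$ with
\begin{equation}\label{chi}
|\chi'|\le1,\qquad-|\Sp^{n-2}|\int_0^Tb^2\chi'\,dt>4P_*T\beta' .
\end{equation}
We shall choose first $\va$, and then $\delta_*$ and $\omega_0$, sufficiently
small. We may assume $\omega\le\omega_0$, since truncating $\omega$ changes $I$ by
a bounded amount. Put $\Lambda_0=\delta_*^a/10$.

The unknowns are $\kappa,\tau\in[-\va,\va]^\Z$ and functions $q_j$, $j\in\Z$, with
$\|q_j\|_*\le1$. With the product of the usual and the weak-$*$ topologies, they
form a compact, convex, metrizable set $\mathcal K$. Using \eqref{param}, define
\[
\psi(x')=|x'|\sum_{j\ge0}\omega(r_{j+1})\,\chi(-\ln|x'|-t_j).
\]
The $j$th bump lies in $\Gamma_{r_j}\setminus\Gamma_{r_{j+1}}$, and there
$\psi^\sharp=-\omega(r_{j+1})\chi'$. So $\psi$ has the properties stated in the
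theorem.

Let $s_j=\sqrt{r_jr_{j+1}}$, $A_j=Q_{s_{j-1}}\setminus Q_{s_j}$ and
$D_j=r_j^{-1}A_j-e_n$. Then $B_{2\rho}\subset D_j\subset B_{1/\rho}$ for some
$\rho=\rho(n)>0$. Put
\[
\delta_j=\min\{\Lambda_j^{1/a},\delta_*\}.
\]
The truncation will be removed in Step 3. Let $(\xi_j,\ell_j)$ be the image of
$\delta_j^{n-3/4}q_j$ in Lemma \ref{inner}, and set
\[
U_j(z)=\delta_j^{2-n}(W+\xi_j)(z/\delta_j),\qquad f_j=-\Delta U_j .
\]
Then
\begin{equation}\label{fj}
\big|f_j(z)-\delta_j^{-n}F(W(z/\delta_j))\big|\le C\delta_j^{7/4}|z|^{-5/2},\qquad
U_j=|z|^{2-n}+O(\delta_j^{7/4})\ \mbox{ for }|z|\ge\rho .
\end{equation}
With $G_\Omega$ the Green function of $\Omega$, normalized as before, define
\[
u(x)=\frac1{c_n}\sum_{j\in\Z}\Lambda_jr_j^a\int_{D_j}
G_\Omega\big(x,r_j(e_n+z)\big)f_j(z)\,dz,\qquad v_j=\Lambda_j^{-1}u_{r_j}.
\]
Since $G_\Omega(x,y)\le|x-y|^{2-n}$, the $i$th term contributes at most
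$Ce^{\va|i-j|-a|t_i-t_j|}$ to $v_j$, on any fixed annulus and at a fixed distance
from the points $r_ie_n/r_j$. So the series converges, and $u$ vanishes on
$\pa\Omega\setminus\{0\}$. The function
\[
\phi_j(z)=v_j(e_n+z)-U_j(z)
\]
is harmonic inside $D_j$ and bounded on $D_j\setminus B_\rho$. Hence
$|\phi_j|\le C(n)$ in $D_j$.

Below, $o(1)$ refers to $\delta_*,\omega_0\to0$ and is uniform in $j$ and on
$\mathcal K$. The domain $\Omega$ lies between the cones $x_n>\pm C\omega_0|x'|$,
so $G_\Omega$ tends to the Green function $G$ of $\R^n_+$. By \eqref{fj} and
$\int F(W)=c_n$,
\begin{equation}\label{approx}
v_j=\sum_i\frac{\Lambda_i}{\Lambda_j}\Big(\frac{r_i}{r_j}\Big)^a
G\Big(\cdot,\frac{r_i}{r_j}e_n\Big)+o(1),
\end{equation}
locally uniformly away from the poles and the origin. By the maximum principle,
$\phi_j$ differs in $B_\rho$ by $o(1)$ from the regular part of this sum. Let
\[
\tilde\phi_j(z)=\phi_j(z)-\delta_j^{2-n}\ell_j(z/\delta_j),\qquad
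\mathcal M_j=\big(\tilde\phi_j(0),\ a\tilde\phi_j(0)+\pa_n\tilde\phi_j(0)\big).
\]
The affine function subtracted here has coefficients $O(\delta_j^{1/4})$.
Evaluating the regular part on the axis, we find
\begin{equation}\label{M}
\mathcal M=\mathcal B(\kappa,\tau)+o(1).
\end{equation}

\emph{Step 2. The fixed point.} Write $\delta=\delta_j$, $\zeta=\xi_j+\ell_j$ and
\[
R(y)=\delta^{n-2}\big(\phi_j(\delta y)-\phi_j(0)-\delta\,\nabla\phi_j(0)\cdot y\big).
\]
Define a map $(\kappa,\tau,q)\mapsto(\kappa',\tau',q')$ by
\begin{align*}
(\kappa',\tau')&=(\kappa,\tau)-\mathcal A^{-1}\mathcal M,\\
\delta^{n-3/4}q_j'&=\mathbf 1_{D_j/\delta}\,F(W+\zeta+R)-F(W)-V\zeta .
\end{align*}
By Lemma \ref{lattice} and \eqref{M},
$\|(\kappa',\tau')\|_{\ell^\infty}\le C\va^2+o(1)\le\va$.

Everywhere $|\zeta|\le C\delta^{n-3/4}\langle y\rangle$. On $D_j/\delta$ we have
$|y|\le C/\delta$, so $|\zeta|\le C\delta^{1/4}W$ and $|R|\le C\delta^n|y|^2\le CW$.
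There
\[
\delta^{n-3/4}|q_j'|\le CW^{p-2}\zeta^2+CW^{p-1}|R|
\le C\delta^{n-1/2}\langle y\rangle^{-5/2}.
\]
Outside $D_j/\delta$ we have $|y|\ge\rho/\delta$, and $F(W)+V|\zeta|$ obeys the
same bound. Hence $\|q_j'\|_*\le C\delta_*^{1/4}\le1$, and $\mathcal K$ is mapped
into itself.

The map is continuous. Indeed, along a convergent sequence in $\mathcal K$, each
$r_j$, $\Lambda_j$ and $\delta_j$ converges to a positive limit. The functions
$\xi_j$, $\ell_j$ and $\psi$ converge locally uniformly, and $f_j$ converges
weak-$*$. The domains are uniformly Lipschitz, so $G_\Omega(x,\cdot)$ converges in
$L^1_{loc}$. Hence each $\phi_j$ converges locally uniformly inside $D_j$. So each
$\mathcal M_j$ converges, and each $q_j'$ converges boundedly almost everywhere.
Finally, the kernel of $\mathcal A^{-1}$ is summable.

The Schauder-Tychonoff theorem gives a fixed point. There $\mathcal M=0$, so by
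symmetry $\ell_j$ is the affine part of $\delta^{n-2}\phi_j(\delta y)$ at $0$. Thus
\[
w_j(y):=\delta^{n-2}v_j(e_n+\delta y)=W+\zeta+R ,
\]
and $q_j'=q_j$ says that $-\Delta w_j=F(w_j)$ in $D_j/\delta$. In particular
$f_j\ge0$ in $D_j$ for all $j$, so $u>0$. Scaling back,
\[
-\Delta u=\delta_j^2\Lambda_j^{-2/a}\,n(n-2)u^p\quad\mbox{on }A_j ,
\]
and these equations hold together in the sense of distributions in $\Omega$. This
is the equation in \eqref{main} wherever $\Lambda_j\le\delta_*^a$.

\emph{Step 3. Decay of the Pohozaev integral.} Now let $o(1)$ refer to
$\va,\delta_*,\omega_0\to0$. By \eqref{approx}, \eqref{fj} and boundary estimates,
$v_j=v_*+o(1)$ in $C^1$ up to the boundary, locally away from the poles and the
origin. Here $v_*$ is extended oddly in $x_n$.

Suppose that $j\ge0$ and $\Lambda_j,\Lambda_{j+1}\le\delta_*^a$. Computing $P$ at
the radius $s_j$ and using \eqref{poh}, we get
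\begin{gather*}
P(u,r_j)=\Lambda_j^2(P_*+o(1)),\qquad P(u,r_{j+1})=\Lambda_{j+1}^2(P_*+o(1)),\\
P(u,r_j)-P(u,r_{j+1})=\frac12\Lambda_j^2\,\omega(r_{j+1})
\Big(-|\Sp^{n-2}|\int_0^Tb^2\chi'\,dt+o(1)\Big).
\end{gather*}
The last error carries the factor $\omega(r_{j+1})$ because \eqref{poh} is exact.
By \eqref{chi}, for small parameters,
\begin{equation}\label{drift}
P(u,r_{j+1})\le e^{-2\beta(T+\va)\omega(r_{j+1})}P(u,r_j).
\end{equation}
If $\Lambda_0,\dots,\Lambda_j\le2\Lambda_0$, then
$\Lambda_{j+1}\le2e^\va\Lambda_0\le\delta_*^a$. So \eqref{drift} gives
$P(u,r_{j+1})\le P(u,r_0)$, and therefore $\Lambda_{j+1}\le2\Lambda_0$. By
induction the truncation is inactive for all $j\ge0$, and $u$ solves \eqref{main}.

Since $(T+\va)\sum_{i=1}^j\omega(r_i)\ge I(r_j)-C$, \eqref{drift} yields
$\Lambda_j\le Ce^{-\beta I(r_j)}$. Finally
\[
r_j^au(r_je_n)=\Lambda_j\delta_j^{2-n}w_j(0)\ge\frac1{2\Lambda_j},\qquad
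s_j^au(s_je_n)\le C\Lambda_j ,
\]
and $I(s_j)-I(r_j)$ is bounded.
\end{proof}

\section{Symmetry and proof of Theorem \ref{thm1}}\label{s7}

We use \cite[Proposition 1.1]{X}: a singular solution $U$ in all of $\R^n_+$,
vanishing on $\pa\R^n_+\setminus\{0\}$, depends only on $|x'|$ and $x_n$, and its
derivative in $|x'|$ is negative for $x'\ne0$. For a solution $u$ of \eqref{main},
extended by zero, let
\[
A(r)=r^a\max|u(x)-u(\sigma x)| ,
\]
where the maximum is over $|x|=r$ and over reflections $\sigma$ in hyperplanes
containing the $x_n$-axis.

\begin{prop}\label{sym}
Let $\psi\in C^1$ with $\nabla\psi(0)=0$, and let the solution $u$ satisfy
\eqref{two}. Then $A(r)\to0$ as $r\to0$. If $\psi\in C^{1,\alpha}$ with
$0<\alpha<1$, then $A(r)=O(r^\alpha)$.
\end{prop}

\begin{proof}
Every limit $U$ of $u_r$ as $r\to0$ is a solution in $\R^n_+$ with
$U\asymp x_n|x|^{-n/2}$. It is therefore symmetric, and $A(r)\to0$.

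Let $\psi\in C^{1,\alpha}$, and suppose that $A(\rho_k)/\rho_k^\alpha\to\infty$
with $\rho_k\to0$. Fix $\gamma\in(\alpha,1)$ and write $[s]=\max\{s,1/s\}$. Let
$r_k$ maximize $A(r)[r/\rho_k]^{-\gamma}$ on $(0,\frac14]$. Then
\[
A(r_k)/r_k^\alpha\ge A(\rho_k)/\rho_k^\alpha\to\infty,\qquad
A(r)\le[r/r_k]^\gamma A(r_k),
\]
and in particular $r_k\to0$. After a rotation, $A(r_k)$ is attained for the
reflection $\sigma$ in $\{x_1=0\}$. Let
$w_k=(u_{r_k}-u_{r_k}\circ\sigma)/A(r_k)$.

On a fixed annulus $w_k$ is bounded. Where both terms are positive, it solves a
linear equation with bounded potential. Elsewhere
$|w_k|\le Cr_k^\alpha/A(r_k)\to0$, by \eqref{two}. By interior estimates and a
barrier at the boundary, along a subsequence $u_{r_k}\to U$ and
$w_k\to w\not\equiv0$ locally uniformly in $\R^n\setminus\{0\}$. The limit $w$ is
odd in $x_1$, vanishes for $x_n\le0$, and solves
\begin{equation}\label{lin}
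-\Delta w=n(n+2)U^{p-1}w\quad\mbox{in }\R^n_+ .
\end{equation}
By odd reflection and Schauder estimates,
$|w|\le Cx_1x_n|x|^{-a-2}[|x|]^\gamma$ in $K=\{x_1>0,\ x_n>0\}$.

Let $*$ denote the Kelvin transform and put $Z=-\pa_1U-(\pa_1U^*)^*$. Both terms
are positive solutions of \eqref{lin} in $K$ which vanish on
$\pa K\setminus\{0\}$. The dilates of $U$ and $U^*$ form a precompact family whose
limits are singular solutions. So $-\pa_1U_r$ and $-\pa_1(U^*)_r$ have a positive
lower bound at $e_1+e_n$, independent of $r$. Lemma \ref{bhp}, applied in $K$,
gives
\[
Z\ge c\,x_1x_n|x|^{-a-2}[|x|] .
\]
Thus $|w|\le CR^{\gamma-1}Z$ on the boundary of $K\cap\{1/R<|x|<R\}$. The maximum
principle holds in this set, because \eqref{lin} has a positive solution in the
larger domain $K$. Letting $R\to\infty$ gives $w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) After a dilation and a modification of $\psi$ outside the unit ball, $\psi$ is
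admissible and $|\psi^\sharp|\le C\omega(|x'|)$. Since $I$ is bounded, Theorem
\ref{thm2}(i) gives $u\asymp|x|^{-a}\varrho$ near $0$. Near a
$C^{1,\mathrm{Dini}}$ boundary we have $h\asymp d$, by Widman \cite{W}. This gives
\eqref{two} near $0$. Lemma \ref{bhp} and the same fact give it on the rest of
$Q_{1/2}$. Any two points with the same $|x'|$ and $x_n$ are exchanged by some
reflection $\sigma$, so $|u-\bar u|\le|x|^{-a}A(|x|)$. The symmetry statements
follow from Proposition \ref{sym} and \eqref{two}.

(ii) Apply Theorem \ref{thm3}. Since $\omega(r)/r$ is nonincreasing, the bounds on
$\nabla\psi$ and $\nabla^2\psi$ imply $\psi\in C^{1,\omega}$ and $\nabla\psi(0)=0$.
\end{proof}

\end{document}
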